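\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\title{The quadratic price of persistence in forecasting\\ sparse and spherical autoregressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
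\maketitle

\begin{abstract}
We find the minimax risk of one-step forecasting for Gaussian autoregressions when stationarity is the only assumption on the roots. For an autoregression of order $p\le N$ with $q$ non-zero coefficients, the Kullback--Leibler risk after $N$ observations is of order $(q\log(ep/q)+q^2)/N$. In particular, the risk for $\operatorname{AR}(p)$ is $p^2/N$ rather than $p/N$; for a $p$-dimensional vector autoregression it is $p^3/N$. In a spherical autoregression, the quadratic term at multipole $\ell$ is divided by $2\ell+1$. The forecasts also satisfy a sparsity oracle inequality with leading constant one for stationary Gaussian processes of arbitrary memory, in which no stability measure, mixing coefficient or eigenvalue appears. The main tool is a universal bound on the growth of the Gram determinant of a stationary Gaussian sequence.
\end{abstract}

\section{Introduction}\label{sec:intro}

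\subsection{Background and motivations}
Global climate records and repeated maps of the sky are modelled as random fields on the sphere that evolve in time. If such a field is Gaussian, isotropic and stationary, its harmonic coefficients $a_{\ell,m}(t)$ are independent scalar time series, and the $2\ell+1$ series at multipole $\ell$ have the same law \cite{MP,CM}. The spherical autoregressions $\operatorname{SPHAR}(p)$ of Caponera and Marinucci \cite{CM} are the fields for which
\begin{equation}\label{eq:sphar}
a_{\ell,m}(t)=\sum_{j=1}^p\phi_{\ell;j}\,a_{\ell,m}(t-j)+z_{\ell,m}(t),
\end{equation}
with white noise $z_{\ell,m}$. Caponera, Durastanti and Vidotto \cite{CDV} suppose that only $q_\ell$ of the coefficients at multipole $\ell$ are non-zero, and prove oracle inequalities for a LASSO estimator.

Those inequalities are stated in terms of the stability measure of Basu and Michailidis \cite{BM}, and they involve the ratio of the maximum to the minimum of the spectral density. Other analyses of sparse autoregressions rely on similar spectral quantities or on mixing rates \cite{KC,KMP,WLT}. The spectral ratio diverges as a root approaches the unit circle. It can be very large even far from the circle: for the polynomial $(1-z/2)^q$ it equals $9^q$. This leaves a basic question. \emph{How much does temporal dependence really cost, and must the answer depend on a measure of stability?}

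Several lines of work bear on this question. Simchowitz et al.\ \cite{SMTJR} showed that linear systems can be identified without mixing, and regret bounds are known for marginally stable systems \cite{GLSZZ} and for sparse regression on arbitrary sequences \cite{Ger}. These bounds contain logarithms of Gram determinants or of the size of the regressors, or constants of a Jordan form, and so they are not uniform over stationary processes. For a fixed autoregression with a unit root, the asymptotic error of least squares forecasts contains a term quadratic in the multiplicity of the root \cite{Wei,ISY}; see \cite{PP} for related limits with trending regressors. Those are pointwise results, with the order of the root fixed.

Two minimax results are closest to ours. Han, Jana and Wu \cite{HJW} found the risk of predicting a finite Markov chain without a spectral gap. Tu, Frostig and Soltanolkotabi \cite{TFS} studied regression on $M$ trajectories of length $N$ in dimension $d$. They obtained the rate $d/(MN)$ when $M\gtrsim d$, and a lower bound $d^2/(M^2N)$ when $M\lesssim d$, which they matched for well-conditioned diagonalizable dynamics. Their error is measured on a fresh trajectory.

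In this paper we answer the question above for the task of forecasting the observed trajectories. No measure of stability is needed, but dependence is not free. Its worst-case cost is an additive term, quadratic in the number of active coefficients and inversely proportional to the number of independent series. As far as we know, the minimax rate is new even for the ordinary $\operatorname{AR}(p)$ model.

\subsection{Background and main results}
Throughout, $c$ and $C$ are positive absolute constants whose values may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. We write $|\cdot|$ for the Euclidean norm or the cardinality, a prime for transposition, and $\KL$ for the Kullback--Leibler divergence.

\begin{definition}[Minimax risk]\label{def:risk}
Let $\mathcal A(p,q)$ be the set of $\phi\in\R^p$ with at most $q$ non-zero entries such that $1-\sum_j\phi_jz^j$ has no zero in the closed unit disk. Observe $M$ independent stationary autoregressions, with coefficients $\phi$ and standard Gaussian innovations, at the times $1-p,\dots,N$. Let $f_\phi$ be the conditional density of their $M$ values at time $N+1$. We put
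\[
\mathcal R(N,M,p,q)=\inf_{\widehat f}\ \sup_{\phi\in\mathcal A(p,q)}\E\,\KL(f_\phi\,\|\,\widehat f\,),
\]
where $\widehat f$ ranges over all densities on $\R^M$ computed from the observations.
\end{definition}

A single time series corresponds to $M=1$, and multipole $\ell$ of a spherical field to $M=2\ell+1$.

\begin{theorem}\label{th:main}
If $1\le q\le p\le N$ and $q\le N/4$, then for every $M\ge1$
\begin{equation}\label{eq:main}
\frac cN\Big(q\log\frac{ep}q+\frac{q^2}M\Big)\le\mathcal R(N,M,p,q)\le\frac CN\Big(q\log(ep)+\frac{q^2}M\Big).
\end{equation}
In particular,
\[
\mathcal R(N,1,p,q)\asymp\frac{q\log(ep/q)+q^2}N,\qquad\text{and}\qquad
\mathcal R(N,1,p,p)\asymp\frac{p^2}N\quad\text{for }p\le N/4 .
\]
\end{theorem}

The two sides of \eqref{eq:main} have the same order when $M=1$, and for every $M$ when $q\le\sqrt p$. The logarithmic term is the usual cost of not knowing the support. The term $q^2/M$ is the cost of persistence.

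For a fixed stable $\operatorname{AR}(p)$ process, Akaike's final prediction error \cite{Ak} corresponds to a risk of $p/(2N)$ as $N\to\infty$. Theorem \ref{th:main} shows that no method achieves this order uniformly. Uniformly consistent forecasting of a stationary $\operatorname{AR}(p)$ is possible if and only if $p=o(\sqrt N)$.

The upper bound is not tied to autoregressive models. In Theorem \ref{th:oracle} we construct one forecast whose expected logarithmic loss, for any non-degenerate stationary Gaussian process, exceeds that of the best Gaussian linear forecast on any $q$ of $p$ candidate regressors by at most
\[
\frac CN\Big(\frac{q^2}M+(q+1)\log(pNM)\Big).
\]
The process may have long memory, need not be ergodic, and need not satisfy any linear model with white errors.

\begin{remark}[Scope]
Our results concern forecasting under logarithmic loss; Remark \ref{rem:point} gives what follows for point forecasts. We do not treat estimation of the kernels, and we do not claim that the LASSO attains \eqref{eq:main}. Our forecast averages over subsets of regressors, so it is not computable in polynomial time for general $q$. For large $M$ and $q$ close to $p$, the bounds in \eqref{eq:main} may differ by a factor $\log q$.
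\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:setting} describes the models, and Section \ref{sec:forecast} defines the forecasts. In Section \ref{sec:results} we state the determinant inequality, the oracle inequalities, the lower bound, and their consequences for spherical and vector autoregressions. All proofs are in Section \ref{sec:proofs}.

\section{General setting}\label{sec:setting}

\subsection{Stationary Gaussian regressions}
Let $(X_t,Y_t)_{t\in\mathbb Z}$ be a centered stationary Gaussian process in $\R^p\times\R$, and take $M$ independent copies of it. Their regressors at time $t$ are the rows of the $M\times p$ matrix $\bX_t$, and their responses form the vector $\bY_t\in\R^M$.

A \emph{forecast} is a density $\widehat f$ on $\R^M$ computed from $(\bX_t,\bY_t)_{1\le t\le N}$ and $\bX_{N+1}$, where $N\ge2$. Its expected loss is
\[
\cL(\widehat f\,)=-\E\log\widehat f(\bY_{N+1}).
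\]
For $J\subset\{1,\dots,p\}$ let $\sigma_J^2=\min_b\E(Y_t-b'X_{t,J})^2$. The best Gaussian forecast with constant variance and with mean linear in the regressors from $J$ has expected loss $\frac M2\log(2\pi e\sigma_J^2)$. It requires knowledge of the law of the process.

One of our two upper bounds uses the following condition.

\begin{condition}[Innovations]\label{cond:innov}
We have $Y_t=\beta'X_t+\varepsilon_t$, where $\varepsilon_t\sim\cN(0,\sigma^2)$, $\sigma>0$, is independent of $(X_u)_{u\le t}$ and $(Y_u)_{u<t}$.
\end{condition}

Under this condition the excess loss is
\[
\cK(\widehat f\,)=\cL(\widehat f\,)-\tfrac M2\log(2\pi e\sigma^2)=\E\,\KL\big(\cN(\bX_{N+1}\beta,\sigma^2I)\,\|\,\widehat f\,\big).
\]

\subsection{Spherical autoregression}
Let $T(x,t)$ be a centered, mean-square continuous, isotropic and stationary Gaussian field on $\mathbb S^2\times\mathbb Z$, with coefficients $a_{\ell,m}(t)$ in the basis of real spherical harmonics. Each multipole gives an instance of the setting above, with
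\[
M=2\ell+1,\qquad Y_t=a_{\ell,m}(t),\qquad X_t=(a_{\ell,m}(t-1),\dots,a_{\ell,m}(t-p))'.
\]
We write $\sigma_{\ell,J}^2$ for the corresponding $\sigma_J^2$, and $\sigma_\ell^2$ for the variance of $a_{\ell,m}(t)$ given its entire past. For a causal $\operatorname{SPHAR}(p)$ field, \eqref{eq:sphar} is Condition \ref{cond:innov}, and $\sigma_\ell^2$ is the angular power spectrum of the noise.

\section{Forecasting by aggregation}\label{sec:forecast}

\subsection{Matrix notation}
Put $h=\lfloor N/2\rfloor$. Fix $J$ and a block $B$ of consecutive times. Let $G_B=\sum_{t\in B}\bX_{t,J}'\bX_{t,J}$, and let $\bar G_B$ be the same matrix with $\bY_t$ appended to $\bX_{t,J}$ as a last column. Let $\widehat b_B$ and $R_B$ be the least squares coefficient and the residual sum of squares on $B$. Then $\det\bar G_B=R_B\det G_B$.

We call $J$ \emph{regular} if $|J|<h$ and $\bar G_B$ is almost surely invertible for blocks of length $h$. This is a purely qualitative property. Since $\det\bar G_B$ is a polynomial in Gaussian variables, it vanishes with probability zero or one.

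Suppose that the regressors are lags of a scalar process $(x_t)$ with non-degenerate finite-dimensional laws. Then every $J$ with $|J|<h$ is regular. Indeed, the minor $\det[x_{t-j}]_{1\le t\le|J|+1,\,j\in J\cup\{0\}}$ is a non-zero polynomial: at $x_u=\sum_{k=0}^{|J|}z_k^u$, with distinct $z_k>0$, it factors into generalized Vandermonde determinants.

\subsection{The forecast construction}
A block $B$ of length $h$ determines a prior $\Pi_B$ on Gaussian linear models $\bY_t\sim\cN(\bX_{t,J}b,\sigma^2I)$. First draw $J$ among the sets with $|J|<h$ and $\bar G_B$ invertible, with probability proportional to
\[
w_J=2^{-|J|-1}\binom p{|J|}^{-1}.
\]
Then proceed in one of two ways.
\begin{itemize}
\item \emph{Unknown variance.} Draw $\sigma^{-2}$ from the Gamma law with shape $1/2$ and rate $R_B/(2Mh)$. Then draw $b\sim\cN(\widehat b_B,Mh\sigma^2G_B^{-1})$.
\item \emph{Known variance.} Draw $k\ge0$ with probability $2^{-k-1}$. Then draw $b\sim\cN(\widehat b_B,2^k\sigma^2G_B^{-1})$.
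\end{itemize}

\begin{definition}\label{def:forecast}
For $1\le i\le h$, let $B$ be the block of length $h$ ending at time $N+1-i$. Update $\Pi_B$ by Bayes' rule with the $i-1$ observations that follow $B$, and let $f_i$ be the resulting predictive density of $\bY_{N+1}$ given $\bX_{N+1}$. The forecast is $h^{-1}\sum_{i=1}^hf_i$. We denote it by $\widehat f_{\rm u}$ for the first prior and by $\widehat f_{\rm k}$ for the second.
\end{definition}

The ingredients of this construction are known. Exponential weighting over supports is studied in \cite{RT}, and priors obtained by conditioning on initial data in \cite{LB}. Averaging predictive densities goes back at least to \cite{YB}, and averaging over windows that end at the present time is the device of \cite{HJW}. The new point is that the loss of such a forecast can be bounded without reference to the process.

\section{Main results}\label{sec:results}

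\subsection{Growth of Gram determinants}
The following inequality takes the place of the stability measure. It says that doubling the length of a record can multiply the Gram determinant only by a factor depending on the dimension.

\begin{theorem}[Doubling inequality]\label{th:doubling}
Take $M$ independent copies of any centered stationary Gaussian process in $\R^d$, and put $G_n=\sum_{t=1}^n\bX_t'\bX_t$. If $n\ge d$ and $G_n$ is almost surely invertible, then
\[
\E\log\frac{\det G_{2n}}{\det G_n}\le C\Big(\frac{d^2}M+d\log(ed)\Big).
\]
\end{theorem}

For independent observations and large $n$, the left side is about $d\log2$. For the regressors $1,t,\dots,t^{d-1}$ it is about $d^2\log2$, and their span is a limit of spans of slow stationary sinusoids. So for $M=1$ the theorem says that, up to a constant, no stationary Gaussian process is worse than a polynomial trend.

The proof writes the expected determinant of the complexified process as a positive mixture of Gram determinants of pure frequencies. These are then controlled by Tur\'an's power sum method.

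\subsection{Oracle inequalities}

\begin{theorem}\label{th:oracle}
For every centered stationary Gaussian process $(X_t,Y_t)$ and every regular $J$,
\[
\cL(\widehat f_{\rm u})\le\frac M2\log(2\pi e\sigma_J^2)+\frac CN\Big(\frac{|J|^2}M+(|J|+1)\log(pNM)\Big).
\]
\end{theorem}

When the model is correct and the noise level is known, the logarithm of the sample size can be removed.

\begin{theorem}\label{th:innov}
Assume Condition \ref{cond:innov}, and let $\beta$ be supported on a regular set of size $q\ge1$. Then
\[
\cK(\widehat f_{\rm k})\le\frac CN\Big(\frac{q^2}M+q\log(ep)\Big).
\]
\end{theorem}

Neither forecast uses $q$, and neither bound restricts $p$.

\begin{remark}[Point forecasts]\label{rem:point}
Assume Condition \ref{cond:innov} and put $\mu=\bX_{N+1}\beta$. Let $\widehat\mu$ minimize the Hellinger distance between $\cN(\widehat\mu,\sigma^2I)$ and $\widehat f$. The triangle inequality gives $1-e^{-|\widehat\mu-\mu|^2/8\sigma^2}\le2\KL(\cN(\mu,\sigma^2I)\|\widehat f\,)$, and hence
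\[
\E\min\{|\widehat\mu-\mu|^2,\sigma^2\}\le C\sigma^2\cK(\widehat f\,).
\]
Conversely, any point forecast $\widehat\mu$ defines a density $\cN(\widehat\mu,\sigma^2I)$ with excess loss $\E|\widehat\mu-\mu|^2/2\sigma^2$. Our lower bounds therefore apply to the mean squared error. We do not prove the upper bounds for the untruncated mean squared error.
\end{remark}

\subsection{Lower bound}

\begin{theorem}\label{th:lower}
In the setting of Definition \ref{def:risk}, let $1\le q\le p\le N$. There is a prior on $\mathcal A(p,q)$ under which every forecast has average risk at least
\[
\frac cN\Big(q\log\frac{ep}q+\frac{q^2}M\Big).
\]
\end{theorem}

The quadratic term comes from autoregressions whose roots cluster near $z=1$. Forecasting them is as hard as extrapolating polynomials of degree about $q/(2M)$ from noisy values. The term is present even when the support is known.

Theorem \ref{th:main} follows from Theorems \ref{th:innov} and \ref{th:lower}. Indeed, $q\le N/4$ makes every set of $q$ lags regular, and for $M=1$ we have $q\log(ep)\le q\log(ep/q)+q^2$.

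\subsection{Rates for spherical and vector autoregressions}

\begin{corollary}\label{cor:sphere}
Observe the multipoles $\ell<L$ of a field $T$ at the times $1-p,\dots,N$. Measure a forecast of these multipoles at time $N+1$ by the expected divergence between their conditional law given the entire past and the forecast.
\begin{enumerate}
\item[(i)] If $\sigma_\ell>0$ for $\ell<L$, the product of the forecasts $\widehat f_{\rm u}$ has risk at most
\[
\sum_{\ell<L}\min_{|J|<h}\bigg\{\frac{2\ell+1}2\log\frac{\sigma_{\ell,J}^2}{\sigma_\ell^2}+\frac CN\Big(\frac{|J|^2}{2\ell+1}+(|J|+1)\log\big(pN(2\ell+1)\big)\Big)\bigg\}.
\]
\item[(ii)] Let $p\le N$ and $q_\ell\le\min\{\sqrt p,N/4\}$. Over all causal stationary $\operatorname{SPHAR}(p)$ fields with a given positive noise spectrum and at most $q_\ell$ non-zero coefficients at multipole $\ell$, the minimax risk is of order
\[
\frac1N\sum_{\ell<L}\Big(q_\ell\log(ep)+\frac{q_\ell^2}{2\ell+1}\Big).
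\]
\end{enumerate}
\end{corollary}

Thus isotropy absorbs the whole cost of persistence at the multipoles with $2\ell+1\ge q_\ell/\log(ep)$. At lower multipoles that cost is the dominant term.

\begin{corollary}\label{cor:var}
Let $V_t=AV_{t-1}+\varepsilon_t$ be stationary in $\R^p$, with standard Gaussian innovations and $4\le p\le N/4$. Over all $A$ with spectral radius less than one, the minimax Kullback--Leibler risk of forecasting $V_{N+1}$ from $V_0,\dots,V_N$ is of order $p^3/N$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

\subsection{The doubling inequality}
For real $\omega_1,\dots,\omega_d$, let $K_n$ be the Gram matrix of the vectors $(e^{it\omega_k})_{1\le t\le n}$, $k=1,\dots,d$. The first lemma is a discrete form of a Nikolskii-type inequality for exponential sums \cite{Kos,Erd}; related filters appear in \cite{HJNO}. The auxiliary polynomial in its proof is due to Hal\'asz \cite{Hal}.

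\begin{lemma}\label{lem:freq}
If $n\ge d$, then $\det K_{n+1}\le e^{Cd^2/n}\det K_n$.
\end{lemma}

\begin{proof}
Let $k=\lfloor n/d\rfloor\ge1$ and $F(\theta)=|(k+1)^{-1}\sum_{j=0}^ke^{ij\theta}|^2$. For $|\theta|\le\pi$ and $u=(k+1)|\theta|$ we have $F\le\pi^2/u^2$ and $1-F\ge c\min\{u^2,1\}$. Hence
\[
-\frac1{2\pi}\int_{-\pi}^\pi\log(1-F)\,d\theta\le\frac C{k+1}.
\]
By the Fej\'er--Riesz theorem, $1-F=|P_0(e^{i\theta})|^2$ for a polynomial $P_0$ of degree at most $k$ with no zeros in the open disk. The mean of $\log(1-F)$ then equals $\log|P_0(0)|^2$. So $P=P_0/P_0(0)$ satisfies
\[
P(0)=1,\qquad P(1)=0,\qquad \max_{|z|=1}|P(z)|^2\le e^{C/(k+1)}\le e^{Cd/n}.
\]
Write $\prod_{j=1}^dP(ze^{i\omega_j})=1-\sum_{u=1}^nb_uz^u$. Parseval's identity gives $1+|b|^2\le e^{Cd^2/n}$. The product vanishes at each $e^{-i\omega_j}$, so the rows $v_t=(e^{it\omega_j})_{j\le d}$ satisfy $v_{n+1}=\sum_ub_uv_{n+1-u}$.

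If $K_n$ is singular, this relation shows that $K_{n+1}$ is singular too. Otherwise it gives $v_{n+1}K_n^{-1}v_{n+1}^*\le|b|^2$, and we conclude from $\det K_{n+1}=(1+v_{n+1}K_n^{-1}v_{n+1}^*)\det K_n$.
\end{proof}

For a matrix $K$ and an index set $S$, let $K[S]$ be the principal submatrix, with $\det K[\emptyset]=1$.

\begin{lemma}\label{lem:balance}
Let $K$ be a positive semidefinite Hermitian $d\times d$ matrix. For a map $\pi:\{1,\dots,d\}\to\{1,\dots,M\}$ put
\[
W(\pi)=\prod_{m=1}^M\det K[\pi^{-1}(m)],\qquad d_m=|\pi^{-1}(m)|.
\]
If $W\not\equiv0$ and $\pi$ is drawn with probability proportional to $W$, then $\E\sum_md_m^2\le2d+3d^2/M$.
\end{lemma}

\begin{proof}
Let $K$ be the Gram matrix of $x_1,\dots,x_d$, and write $\Delta(S)=\det K[S]$. We claim that for disjoint $S$ and $S'$,
\begin{equation}\label{eq:exchange}
(|S|-|S'|)_+^2\,\Delta(S)\Delta(S')\le|S|\sum_{k\in S}\Delta(S\setminus k)\,\Delta(S'\cup k).
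\end{equation}
We may assume that $\Delta(S)\Delta(S')>0$. Let $(y_k)_{k\in S}$ be the basis dual to $(x_k)_{k\in S}$ in their span, and let $P$ be the orthogonal projection onto this span. Let $Q$ be the projection onto the orthogonal complement of $(x_k)_{k\in S'}$. Then $\Delta(S\setminus k)=|y_k|^2\Delta(S)$ and $\Delta(S'\cup k)=|Qx_k|^2\Delta(S')$. Moreover,
\[
\sum_{k\in S}|y_k|\,|Qx_k|\ge\operatorname{tr}(PQ)\ge|S|-|S'|.
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:exchange}.

Apply \eqref{eq:exchange} with $S=\pi^{-1}(1)$ and $S'=\pi^{-1}(m)$, multiply by the remaining factors of $W(\pi)$, and sum over $m\ne1$ and over $\pi$. On the right, the weight of each map $\pi'$ occurs at most $d$ times, with coefficient $d_1(\pi')+1$. Since $\E d_1=d/M$ by symmetry,
\[
\E\sum_m(d_1-d_m)_+^2\le d\,(d/M+1).
\]
By symmetry again, the left side is half of $\E\sum_m(d_1-d_m)^2$, and this is at least $M\operatorname{Var}(d_1)$ by Jensen's inequality. Finally, $\E\sum_md_m^2=M\operatorname{Var}(d_1)+d^2/M$.
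\end{proof}

\begin{proof}[Proof of Theorem \ref{th:doubling}]
Let $\bX$ be the $Mn\times d$ matrix obtained by stacking $\bX_1,\dots,\bX_n$, so that $G_n=\bX'\bX$. Let $\bZ=(\bX+i\widetilde\bX)/\sqrt2$, where $\widetilde\bX$ is an independent copy. Put $D_n=\E\det(\bZ^*\bZ)$.

\emph{Step 1: the complex process.} We show that
\begin{equation}\label{eq:complex}
D_{n+1}\le\exp\Big(\frac Cn\big(d+d^2/M\big)\Big)D_n\qquad(n\ge d).
\end{equation}
The rows of $\bZ$ come from $M$ independent circular Gaussian processes with the same spectral measure as $X$. Both sides of \eqref{eq:complex} are continuous in finitely many autocovariances. We may therefore replace the spectral measure by a finite sum $\sum_ka_ka_k^*\delta_{\omega_k}$, where $a_k\in\mathbb C^d$ and frequencies may repeat. Then
\[
\bZ=EA,\qquad E_{(m,t),k}=\xi_{m,k}e^{it\omega_k},
\]
where $A$ has rows $a_k'$ and the $\xi_{m,k}$ are independent standard complex Gaussians.

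Let $I$ be a set of $d$ rows. By the Cauchy--Binet formula and multilinearity in the columns,
\[
\det\bZ_I=\sum_{|S|=d}\ \sum_{\pi:S\to\{1,\dots,M\}}\det A_S\,\det E^\pi_I\prod_{k\in S}\xi_{\pi(k),k}.
\]
Here $E^\pi$ has columns indexed by $S$ and entries $\mathbf 1\{m=\pi(k)\}e^{it\omega_k}$. The monomials in $\xi$ are orthonormal. Taking second moments, summing over $I$ and using Cauchy--Binet again, we obtain
\begin{equation}\label{eq:mixture}
D_n=\sum_{|S|=d}|\det A_S|^2\sum_\pi W_n(\pi),\qquad W_n(\pi)=\prod_{m=1}^M\det K_n[\pi^{-1}(m)].
\end{equation}
Lemma \ref{lem:freq} gives $W_n(\pi)\ge\exp(-C\sum_md_m^2/n)\,W_{n+1}(\pi)$. Fix $S$ and draw $\pi$ with probability proportional to $W_{n+1}$; if these weights all vanish, there is nothing to prove for this $S$. Jensen's inequality and Lemma \ref{lem:balance} give
\[
\sum_\pi W_n(\pi)\ge\exp\Big(-\frac Cn\big(d+d^2/M\big)\Big)\sum_\pi W_{n+1}(\pi).
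\]
Together with \eqref{eq:mixture}, this proves \eqref{eq:complex}. Iterating, we get $D_{2n}\le e^{C(d+d^2/M)}D_n$.

\emph{Step 2: the real process.} For a set $I$ of $d$ rows, the $d^2$ entries of $\bX_I$ are linear in a standard Gaussian vector $g\in\R^{d^2}$. Thus $\det\bX_I=P(g)$ for a homogeneous polynomial $P(x)=\sum_{|\alpha|=d}c_\alpha x^\alpha$, and $\E|\det\bZ_I|^2=\sum_\alpha c_\alpha^2\alpha!$. This sum is the squared norm of the top Hermite component of $P(g)$, so it is at most $\E P(g)^2$.

In the other direction, Cauchy--Schwarz gives $P(x)^2\le(\sum_\alpha c_\alpha^2\alpha!)\,|x|^{2d}/d!$, and $\E|g|^{2d}\le(d^2+2d)^d$. Summing over $I$,
\[
D_n\le\E\det G_n\le\big(e(d+2)\big)^dD_n .
\]
The same holds with $2n$ in place of $n$. Hence
\begin{equation}\label{eq:mean}
\log\E\det G_{2n}-\log\E\det G_n\le C\big(d^2/M+d\log(ed)\big).
\end{equation}

\emph{Step 3: logarithms.} The Carbery--Wright inequality \cite{CW} states that a non-zero real polynomial $Q$ of degree at most $k$ in Gaussian variables satisfies $\mathbb P(|Q|\le\delta\|Q\|_{L^2})\le Ck\delta^{1/k}$ for all $\delta>0$. Applied to $Q=\det G_n$, it gives
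\[
\E\log\frac{\E\det G_n}{\det G_n}\le\int_0^\infty\min\{1,Cde^{-u/2d}\}\,du\le Cd\log(ed).
\]
Combine this with \eqref{eq:mean} and with Jensen's inequality $\E\log\det G_{2n}\le\log\E\det G_{2n}$.
\end{proof}

\subsection{The oracle inequalities}
Let $B_r=\{(r-1)h+1,\dots,rh\}$ for $r=0,1,2$. We write $G_r,\bar G_r,\widehat b_r,R_r$ for the quantities attached to $B_r$, and put $\nu=Mh$. Let $\mathcal M$ be the marginal likelihood of the responses in $B_2$ under $\Pi_{B_1}$, that is,
\[
\mathcal M=\int(2\pi\sigma^2)^{-\nu/2}\exp\Big(-\frac1{2\sigma^2}\sum_{t\in B_2}|\bY_t-\bX_{t,J}b|^2\Big)\,d\Pi_{B_1}.
\]
It is the product of $h$ successive predictive densities, evaluated at the responses. By stationarity, the $i$th factor has the same law as $f_i(\bY_{N+1})$. Convexity of $-\log$ therefore gives, for both forecasts,
\begin{equation}\label{eq:batch}
\cL(\widehat f\,)\le-\frac1h\,\E\log\mathcal M .
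\end{equation}
Since $\sum_Jw_J\le1$, we have $\mathcal M\ge w_J\mathcal M_J$ for regular $J$, where $\mathcal M_J$ is the marginal likelihood given $J$. Note also that $\log(1/w_J)\le(|J|+1)\log2+|J|\log p$ and $h\ge N/3$.

\begin{proof}[Proof of Theorem \ref{th:oracle}]
Put
\[
R=\min_b\Big\{\frac1\nu\sum_{t\in B_1}|\bY_t-\bX_{t,J}b|^2+\sum_{t\in B_2}|\bY_t-\bX_{t,J}b|^2\Big\}.
\]
Then $\det(\bar G_1/\nu+\bar G_2)=R\det(G_1/\nu+G_2)$. Integrating over $b$ and then over $\sigma^{-2}$, we find
\[
\mathcal M_J=\frac{\Gamma((\nu+1)/2)}{\sqrt\pi}\,(\pi R)^{-\nu/2}\bigg(\frac{\det(\bar G_1/\nu)}{\det(\bar G_1/\nu+\bar G_2)}\bigg)^{1/2}.
\]
Evaluating the objective at the population minimizer gives $\E R\le(\nu+1)\sigma_J^2$. By Jensen's inequality and the bound $\Gamma(x)\ge\sqrt{2\pi}\,x^{x-1/2}e^{-x}$,
\[
-\E\log\mathcal M_J\le\frac\nu2\log(2\pi e\sigma_J^2)+\frac12+\frac{|J|+1}2\log\nu+\frac12\,\E\log\frac{\det(\bar G_1+\bar G_2)}{\det\bar G_1}.
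\]
Apply Theorem \ref{th:doubling} to the process $(X_{t,J},Y_t)$, which has dimension $|J|+1\le h$, and use \eqref{eq:batch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:innov}]
Let $J$ be a regular set of size $q$ containing the support of $\beta$. Let $\boldsymbol\varepsilon_t\in\R^M$ collect the innovations, and put
\[
S=\sigma^{-1}\sum_{t\in B_1}\bX_{t,J}'\boldsymbol\varepsilon_t,\qquad
A=S'G_1^{-1}S=\sigma^{-2}(\widehat b_1-\beta_J)'G_1(\widehat b_1-\beta_J).
\]
We first prove the crude bound $\E A\le Cq^3$. For this we use the block $B_0$, which precedes the data and enters only the analysis.

For each $v$, the variable $\exp(v'S-\frac12v'G_1v)$ has mean one given the process up to time $0$. We integrate it against $\cN(0,e^jG_0^{-1})$, as in the method of mixtures \cite{PLS}. It follows that, for each $j\ge1$,
\[
\mathcal E_j=\det(I+e^jG_0^{-1}G_1)^{-1/2}\exp\big(\tfrac12S'(e^{-j}G_0+G_1)^{-1}S\big)
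\]
has mean one. So does $\mathcal E=\sum_{j\ge1}2^{-j}\mathcal E_j$.

For $r=0,1$ put $\Lambda_r=\log\det(G_0+G_1)-\log\det G_r$. By stationarity and Theorem \ref{th:doubling}, $\E\Lambda_0=\E\Lambda_1\le Cq^2$. For $j=\lceil\Lambda_1\rceil\ge1$ we have $e^{-j}G_0\preceq G_1$, and therefore
\[
\tfrac12A\le S'(e^{-j}G_0+G_1)^{-1}S\le2\log(2^j\mathcal E)+qj+\Lambda_0 .
\]
Taking expectations gives $\E A\le Cq^3$.

Now fix $k\ge0$. The marginal likelihood given $(J,k)$ is a Gaussian integral. Bounding the minimum in its exponent by the value at $b=\beta_J$, we get
\begin{align*}
-\log\mathcal M_J\le{}&\frac\nu2\log(2\pi\sigma^2)+\frac1{2\sigma^2}\sum_{t\in B_2}|\boldsymbol\varepsilon_t|^2+\frac A{2^{k+1}}\\
&+\Big(k+1+\frac{qk}2\Big)\log2+\frac12\log\frac{\det(G_1+G_2)}{\det G_1}.
\end{align*}
This holds for all $k$ simultaneously, so we may take the least $k$ with $2^k\ge1+A$. By Jensen's inequality, $\E k\le1+\log_2(1+\E A)\le C\log(eq)$. The first two terms have total expectation $\frac\nu2\log(2\pi e\sigma^2)$. The last is bounded by Theorem \ref{th:doubling}. Since $q\le p$, the claim follows from \eqref{eq:batch}.
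\end{proof}

\subsection{The lower bound}
We use one classical identity. Let $H_n$ be the Gram matrix of $1,t,\dots,t^{b-1}$ on $n\ge b$ consecutive integers. The monic discrete Chebyshev polynomial of degree $j$ has squared norm $c_j\prod_{i=-j}^j(n+i)$, where $c_j$ does not depend on $n$ \cite[Section 2.8]{Sz}. Consequently
\begin{equation}\label{eq:cheb}
\log\frac{\det H_{n+1}}{\det H_n}=\sum_{j=0}^{b-1}\log\frac{n+1+j}{n-j}\ge\frac{b^2}{n+b}.
\end{equation}
Under any prior, the least average risk of a forecast is the conditional mutual information between the parameter and the next observation, given the data. We call it the Bayes risk.

\begin{proof}[Proof of Theorem \ref{th:lower}]
Put $H=q\log(ep/q)$. If $q\ge2M$ and $q^2/M\ge H$, it suffices to obtain a Bayes risk of at least $cq^2/(MN)$; this is Part 1. In the other cases $q^2/M\le2H$, and it suffices to obtain $cH/N$; this is Part 2.

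\medskip
\emph{Part 1: the quadratic term.} Let $b=\lfloor q/(2M)\rfloor\ge1$ and $D=Mb$. We use autoregressions of order $2D\le q$. Call the first $2D$ values of the trajectories the initial state, and number the remaining observed times $1,\dots,n$, where $n=N+p-2D\ge2b$. We write $\mathbf a_t\in\R^M$ for the values at time $t$ and $\mathsf B$ for the backward shift.

\emph{The family.} Fix $0<\eta<\pi/D$ and put $\omega_k=k\eta$. Define
\[
\Phi(z)=\prod_{k=1}^D(1-2z\cos\omega_k+z^2),\qquad\Phi_k(z)=\frac{\Phi(z)}{1-2z\cos\omega_k+z^2}.
\]
For $\theta\in\R^D$, $0<\delta<1$ and $\rho=1-\delta$, let
\[
\Phi_\theta(z)=\Phi(z)-\sqrt\delta\,z\sum_{k=1}^D\theta_k\Phi_k(z),\qquad\phi_\theta(z)=\Phi_\theta(\rho z).
\]
The function $z^{-D}\Phi_\theta(z)$ is a monic real polynomial of degree $D$ in $z+1/z$. For fixed $\theta$ and small $\delta$, it has simple real roots close to the numbers $2\cos\omega_k$. The zeros of $\Phi_\theta$ are then simple and lie exactly on the unit circle. Those of $\phi_\theta$ have modulus $1/\rho>1$, so $\phi_\theta$ defines an element of $\mathcal A(p,q)$.

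Expand $1/\phi_\theta$ in partial fractions, and let $\gamma_\theta$ be the stationary autocovariance. As $\delta\to0$ with $\theta$ fixed,
\[
\delta\,\gamma_\theta(u)\longrightarrow\sum_{k=1}^D|c_k|^2\cos(\omega_ku),
\]
where the $c_k\ne0$ are partial fraction coefficients of $1/\Phi$. This has two consequences.

First, the limit does not depend on $\theta$ and is non-degenerate on $2D$ consecutive times. So the total variation distance between the laws of the initial state under $\theta$ and under $0$ tends to zero.

Second, on any finite window $\sqrt\delta\,\mathbf a_t$ converges in law to a sum of independent Gaussian sinusoids of frequencies $\omega_k$. Write the recursion as
\begin{equation}\label{eq:linear}
\phi_0(\mathsf B)\mathbf a_t=U_t\theta+\boldsymbol\varepsilon_t,
\end{equation}
where the $M\times D$ matrix $U_t$ has $k$th column $\sqrt\delta\,\rho\mathsf B\,\Phi_k(\rho\mathsf B)\mathbf a_t$ and depends only on values before time $t$. The filter $\Phi_k(\mathsf B)$ annihilates every frequency $\omega_j$ except $\omega_k$. Hence $(U_t)_{t\le n+1}$ converges in law to a sequence $(U_t^\infty)$ which, up to non-zero deterministic factors on the columns, has entries
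\begin{equation}\label{eq:limit}
\re\big(\xi_{m,k}e^{ik\eta t}\big),
\end{equation}
with independent standard complex Gaussians $\xi_{m,k}$.

\emph{The Bayes risk.} Take the prior $\theta\sim\cN(0,\kappa I)$, conditioned on the event that $\phi_\theta$ has no zero in the closed unit disk. The probability of this event tends to one as $\delta\to0$.

Compare this with an auxiliary model. In it, $\theta\sim\cN(0,\kappa I)$ is not conditioned, the initial state has its law under $\theta=0$ and is independent of $\theta$, and the trajectories continue by \eqref{eq:linear}. The joint laws of $\theta$ and the data in the two models are at total variation distance $o(1)$. Hence the mean total variation distance between the two posteriors is also $o(1)$. In the auxiliary model, the posterior of $U_{n+1}\theta$ is exactly Gaussian, with covariance
\[
U_{n+1}\Big(\kappa^{-1}I+\sum_{t\le n}U_t'U_t\Big)^{-1}U_{n+1}'.
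\]

For a law $\mu$ on $\R^M$, let $\mathcal I(\mu)$ be the mutual information between $\zeta\sim\mu$ and $\zeta+\boldsymbol\varepsilon$, where $\boldsymbol\varepsilon$ is an independent standard Gaussian vector. The Bayes risk is the mean of $\mathcal I$ at the posterior law of $U_{n+1}\theta$. The functional $\mathcal I$ is non-negative, translation invariant and weakly lower semicontinuous, and $\mathcal I(\cN(0,\Sigma))=\frac12\log\det(I+\Sigma)$.

Let $\delta\to0$ and apply Fatou's lemma; then let $\kappa\to\infty$. The supremum of the Bayes risks is therefore at least
\begin{equation}\label{eq:ratio}
\frac12\,\E\log\frac{\det\sum_{t\le n+1}(U_t^\infty)'U_t^\infty}{\det\sum_{t\le n}(U_t^\infty)'U_t^\infty}.
\end{equation}
The denominator is almost surely non-zero. Indeed, it is a polynomial in the real and imaginary parts of $\xi$, and it is non-zero when each of the $M$ series carries $b$ frequencies of its own, because $n\ge2b$.

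\emph{Confluence.} The ratio in \eqref{eq:ratio} does not change if every $U_t^\infty$ is multiplied on the right by the same invertible matrix. So we may take $U_t^\infty$ to be given by \eqref{eq:limit}. As $\eta\to0$,
\[
U_t^\infty=\sum_{j<b}\frac{(\eta t)^j}{j!}\,Q_j+O(\eta^b),\qquad Q_j=\big[\re\big(\xi_{m,k}(ik)^j\big)\big]_{m,k}.
\]
Stack $Q_0,\dots,Q_{b-1}$ into a $D\times D$ matrix $Q$, and view $\det Q$ as a polynomial in $\xi$ and $\bar\xi$. If the map $k\mapsto m(k)$ takes each value $b$ times, the coefficient of $\prod_k\xi_{m(k),k}$ is a non-zero multiple of a product of Vandermonde determinants. Thus $Q$ is almost surely invertible, and
\[
U_t^\infty Q^{-1}\operatorname{diag}(j!\,\eta^{-j}I_M)_{j<b}\longrightarrow(I_M,\,tI_M,\,\dots,\,t^{b-1}I_M).
\]
The ratio in \eqref{eq:ratio}, which is at least one, therefore tends almost surely to $(\det H_{n+1}/\det H_n)^M$. We have $n+b\le2N$ and $b\ge q/(4M)$. By Fatou's lemma and \eqref{eq:cheb}, the supremum of the Bayes risks is at least
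\[
\frac{Mb^2}{2(n+b)}\ge\frac{q^2}{64MN}.
\]

\medskip
\emph{Part 2: the logarithmic term.} Here $q/M\le2\log(ep/q)$. By the sparse Varshamov--Gilbert lemma (see \cite{RT}), there is a set $\Omega\subset\{0,1\}^p$ of vectors with at most $q$ ones, at mutual Hamming distance at least $cq$, with $|\Omega|\ge2$ and $cH\le\log|\Omega|\le H$.

Let $\phi$ be uniform on $a\Omega$, where $a^2=c_1H/(qMN)$ and $c_1$ is a small absolute constant. Then
\[
\|\phi\|_1^2\le q^2a^2\le\frac{2c_1q\log^2(ep/q)}N\le\frac{3c_1p}N\le\frac1{100}.
\]
So $\phi\in\mathcal A(p,q)$. The covariance matrix $\Gamma_\phi$ of $T$ consecutive values has its eigenvalues in $[1/2,2]$.

Let $I_T$ be the mutual information between $\phi$ and $M$ trajectories of length $T$. Comparison with white noise gives
\[
I_T\le CM\max_\phi\|\Gamma_\phi-I\|_F^2\le CMTqa^2 .
\]
For $T_0=N+p\le2N$ and $c_1$ small enough, $I_{T_0}\le\frac15\log|\Omega|$.

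Next we show that a constant multiple of this length reveals much more. Write $\phi(z)=1-\sum_j\phi_jz^j$. All rows of $\Gamma_\phi^{-1}$ except the first and last $p$ consist of the Fourier coefficients of $|\phi(e^{i\omega})|^2$. For distinct $\phi,\psi\in a\Omega$, the bound on their $\ell_1$ norms gives
\[
\big\||\phi(e^{i\cdot})|^2-|\psi(e^{i\cdot})|^2\big\|_{L^2(d\omega/2\pi)}\ge(\sqrt2-\tfrac15)\,|\phi-\psi| .
\]
The Hellinger affinity $\alpha(\phi,\psi)$ between the two laws of the trajectories therefore satisfies
\[
\alpha(\phi,\psi)\le\exp\big(-cM\|\Gamma_\phi^{-1}-\Gamma_\psi^{-1}\|_F^2\big)\le\exp\big(-cM(T-2p)qa^2\big).
\]
For $T_1=C_1N$, with $C_1$ a large absolute integer, this is at most $|\Omega|^{-2}$. The inequality of Haussler and Opper \cite{HO} states that $I_T\ge-\E_\phi\log\E_\psi\,\alpha(\phi,\psi)$, for independent draws $\phi,\psi$ from the prior. Thus
\[
I_{T_1}\ge-\log\big(|\Omega|^{-1}+|\Omega|^{-2}\big)\ge\tfrac25\log|\Omega| .
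\]

For $T\ge p$, the Bayes risk after $T$ values is $I_{T+1}-I_T$. This equals the conditional entropy of the next value given the previous $T$, under the mixture, minus $\frac M2\log(2\pi e)$. The mixture is stationary, so the conditional entropy does not increase with $T$. Hence the Bayes risk at $T_0$ is at least $(I_{T_1}-I_{T_0})/T_1\ge cH/N$.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
The multipoles are independent, so the risk of a product forecast is the sum of the risks. If $\sigma_\ell>0$, the finite-dimensional laws of $a_{\ell,m}$ are non-degenerate, and every $J$ with $|J|<h$ is regular. Part (i) follows from Theorem \ref{th:oracle}.

For (ii), use the known law at the multipoles with $q_\ell=0$, and Theorem \ref{th:innov} at the others. For the lower bound, take the product of the priors from Theorem \ref{th:lower}; Bayes risks add under a product prior. Finally, $q_\ell\le\sqrt p$ gives $\log(ep/q_\ell)\ge\frac12\log(ep)$.
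\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:var}]
Each coordinate satisfies Condition \ref{cond:innov} with $X_t=V_{t-1}$. The full set of regressors is regular, because $V_0,\dots,V_h$ have a joint density and $p<h$. By Theorem \ref{th:innov}, the product of the $p$ forecasts has risk at most $Cp^3/N$.

For the lower bound, put $D=\lfloor p/4\rfloor$. Let the first $2D$ coordinates, which we call drivers, evolve by $\rho$ times the plane rotations through the angles $\eta,2\eta,\dots,D\eta$. Let each of the other $p-2D$ coordinates be an unknown linear function of the drivers at the previous time, plus its innovation. The spectral radius is $\rho$, whatever the unknown coefficients are.

Reveal the drivers at time $-1$. We then have $p-2D$ Gaussian regressions, each with $N+1$ rows, whose common design is independent of the coefficients and the noise. Under independent Gaussian priors with variance tending to infinity, the Bayes risk of each regression tends to $\frac12\E\log(\det G_{N+2}/\det G_{N+1})$, where $G_n$ is the Gram matrix of the drivers over $n$ consecutive times.

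As $\rho\to1$, the span of the drivers converges in law to that of $\cos(k\eta t)$ and $\sin(k\eta t)$, $1\le k\le D$. As $\eta\to0$, divided differences show that this span converges to the polynomials of degree less than $2D$. By Fatou's lemma and \eqref{eq:cheb}, the minimax risk is at least
\[
(p-2D)\,\frac{(2D)^2}{2(N+1+2D)}\ge\frac{cp^3}N.\qedhere
\]
\end{proof}

\end{document}
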